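\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\sD}{\mathsf D}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Approximation of stable law in Wasserstein-$p$ distance for $1\le p\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n=\zeta_1+\dots+\zeta_n$ be a sum of independent centered random variables, and let $\mu$ be an $\alpha$-stable law with $\alpha\in(1,2)$ and two heavy tails. We prove that
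\[
W_p(\cL(S_n),\mu)\wedge1\le C(\cD_p+\cR_p),\qquad 1\le p\le\infty,
\]
with $C$ independent of $p$. Here $\cD_p$ is a weighted discrepancy between the tails of $\sum_i\cL(\zeta_i)$ and those of the L\'evy measure, and $\cR_p$ is a second order remainder. The case $p=1$ sharpens a kernel bound of Xu. We also identify the leading term, prove a matching lower bound when the discrepancy has one sign, and extend the upper bound to $\alpha\le1$.

As an application, for i.i.d.\ summands and $p\ge\alpha$ we find a necessary and sufficient condition for convergence in $W_p$, together with the rates. For Pareto summands the distance is asymptotic to an explicit multiple of $n^{1-2/\alpha}$ for every $p$, including $p=\infty$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\zeta_1,\dots,\zeta_n$ be independent centered random variables with sum $S_n$. If $\E S_n^2=1$, the error of the normal approximation is well understood in every Wasserstein distance of finite order. By the work of Rio \cite{Ri} and Bobkov \cite{Bo},
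\[
W_p(\cL(S_n),N(0,1))\le C_p\Big(\sum_i\E|\zeta_i|^{p+2}\Big)^{1/p}.
\]
Much less is known when the summands have heavy tails and the limit is stable. For the law $\mu$ with characteristic function $e^{-|\lambda|^\alpha}$, $1<\alpha<2$, Xu \cite[Theorem 2.1]{Xu} proved by Stein's method that, for $N>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{e:Xu}
\begin{split}
W_1(\cL(S_n),\mu)\le C_{\alpha,\gamma}\Big[&\sum_i\int_{-N}^N\Big|\frac{\mathcal K_\alpha(t,N)}n-\frac{K_i(t,N)}\alpha\Big|dt\\
&+\sum_i\E\big[|\zeta_i|;|\zeta_i|>N\big]+N^{1-\alpha}+\frac1n\sum_i\E|\zeta_i|^\gamma\Big].
\end{split}
\end{equation}
For $t>0$ the kernels are $K_i(t,N)=\E[\zeta_i;t\le\zeta_i\le N]$ and $\mathcal K_\alpha(t,N)=\alpha^{-1}\int_t^Ny\,\nu(dy)$, where $\nu$ is the L\'evy measure of $\mu$. They are defined by reflection for $t<0$.

The goal of this paper is a bound that holds in every $W_p$, $1\le p\le\infty$, and whose order can be shown to be correct. It compares $\nu$ with the \emph{sum} of the laws of the $\zeta_i$, whereas \eqref{e:Xu} compares each of these laws with $\nu/n$. The range $p\ge\alpha$ is meaningful, although $\mu$ has no moment of order $p$, because the tails of $S_n$ and $\mu$ can cancel. For the same reason there is a version for $\alpha\le1$, a range excluded in \cite{Xu}. Unlike those of \cite{Xu}, our constants are not explicit.

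We test the results on three examples. The first is a weighted sum $\sum v_iX_i$ of Pareto variables, whose distance to $\mu$ is asymptotic to an explicit multiple of $\sum v_i^2$ for every $p$. The second has Pareto tails with a polynomial correction. There the rate does not depend on $p$ below a critical value, and from that value on the distance is infinite. The third is the Pareto sum with $\alpha\le1$, whose distance has order $1/n$ for $p<\alpha/(1-\alpha)$ and is infinite for larger $p$.

Let us outline the method. We keep each summand with probability $u$ and add a stable variable at time $1-u$. The derivative in $u$ of the resulting law has two parts, one linear in the discrepancy and one quadratic in the individual summands. After a slight smoothing, the densities along this path and all their derivatives are dominated by a single function. That function lies in a weighted convolution algebra adapted to the stable tail. We obtain a pointwise bound for the difference of the distribution functions, and a transport inequality turns it into a bound for $W_p$.

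The bound \eqref{e:Xu} has been extended to asymmetric limits in \cite{JLL}. For i.i.d.\ summands, $W_1$ rates were obtained by Chen, Nourdin and Xu \cite{CNX}, and in several dimensions in \cite{CNXY}. Rates for $\alpha\le1$ in a weaker distance are in \cite{CNXYZ}, and total variation rates are in \cite{LXY}. For $p>1$, the best rate we know of is $n^{1/p-1/\alpha}$ for $\alpha<p\le2$, obtained by coupling the summands one at a time. It is due to Johnson and Samworth \cite{JS} (see also \cite{BD}), and was recently extended to $\R^d$ by Chen, Chen, Wang and Xu \cite[Proposition 2.5]{CCWX}. For Pareto summands and $p=2$ it gives $n^{1/2-1/\alpha}$. We show that the true order is the square of this.

Several ideas in the proof have a history. Leading terms and two-sided bounds for i.i.d.\ sums in Kolmogorov distance go back to Hall \cite{Ha}. Nonuniform estimates under pseudomoment conditions are developed in \cite{CW}; for particular i.i.d.\ laws they could also be used as input to Proposition \ref{p:tr} below. Our path is a Bernoulli version of the interpolation in \cite{HPS}, which was used in \cite{Au} to expand $W_1$ between infinitely divisible laws with a Gaussian part. Weighted convolution algebras appear in \cite{CNW}. The comparison of $W_p$ with a negative Sobolev norm follows Peyre \cite{Pe} and Ledoux \cite{Le}, but we need a version that is uniform in $p$.

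Section \ref{s:main} states the results and Section \ref{s:ex} treats the examples. The upper bounds are proved in Section \ref{s:up} and the other theorems in Section \ref{s:low}. Section \ref{s:aux} proves the auxiliary estimates. The appendix deals with totally skewed limits.

\section{Main results}\label{s:main}
For $1\le p\le\infty$, $W_p(\mu_1,\mu_2)$ is the infimum of $\|X-Y\|_{L^p}$ over all couplings of $\mu_1$ and $\mu_2$. On the line it is attained by the quantile coupling. Put
\[
\la x\ra=1+|x|,\qquad \omega(x)=\la x\ra^{-1-\alpha},\qquad \tau(y)=\max(-1,\min(y,1)).
\]
Let $\alpha\in(0,2)$, and let $\mu$ have characteristic function $e^{\Psi}$, where
\[
\Psi(\lambda)=ib\lambda+\int(e^{i\lambda y}-1-i\lambda\tau(y))\,\nu(dy),\qquad
\nu(dy)=\frac{c_+1_{y>0}+c_-1_{y<0}}{|y|^{1+\alpha}}\,dy .
\]
If $\alpha>1$, we choose $b$ so that $\mu$ has mean zero. Unless we say otherwise, $c_+,c_->0$. The constants $c,C$, and those implicit in $\asymp$, depend only on $\mu$ unless indicated. In particular they do not depend on $p$.

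Let $F$ and $g$ be the distribution function and density of $\mu$. For a measure $M$, write $\ol M(y)=M((y,\infty))$ if $y>0$ and $\ol M(y)=M((-\infty,y))$ if $y<0$. We use the classical estimates \cite[Section 2.5]{Zo}
\begin{equation}\label{e:g}
g\asymp\omega,\qquad |g^{(k)}|\le C_k\omega,\qquad |\ol\mu(y)-\ol\nu(y)|\le C\omega(y)\quad(|y|\ge1,\ \alpha>1).
\end{equation}

Let $I_k=[k,k+1)$ and $\kappa=(1+\alpha)(1-1/p)$. For a signed measure $M$ and a function $f$, define
\[
\|M\|_p=\Big\|\big(\la k\ra^\kappa|M|(I_k)\big)_{k\in\mathbb Z}\Big\|_{\ell^p},\qquad
[f]_p=\|f/g\|_{L^p(\mu)}\asymp\|\la\cdot\ra^\kappa f\|_{L^p(dx)} .
\]
We identify $f$ with the measure $f\,dx$, so that $\|f\|_p$ is defined as well.

Let $\zeta_1,\dots,\zeta_n$ be independent with laws $\rho_i$. Denote by $\rho_i^s$ and $\rho_i^b$ the restrictions of $\rho_i$ to $\{|y|\le1\}$ and $\{|y|>1\}$, and use the same superscripts for other measures. Let $G$ be the distribution function of $S_n$, and abbreviate $W_p=W_p(\cL(S_n),\mu)$. Set
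\[
\Lambda=\sum_i\rho_i,\qquad H=\ol\Lambda-\ol\nu,\qquad q(s)=\max_i\PP(|\zeta_i|>s).
\]
The \emph{discrepancy} is
\[
\cD_p=\big\|(|y|\wedge1)H\big\|_p,\qquad\text{so that}\qquad \cD_1=\int(|y|\wedge1)|H(y)|\,dy .
\]
For $\alpha>1$ put $w_i=\E\min(\zeta_i^2,|\zeta_i|)$. The \emph{remainder} is
\[
\cR_p=\min\Big\{\int_0^\infty(s\wedge1)q(s)\,ds,\ \sum_iw_i\big(w_i+\|\rho_i^b\|_p\big)\Big\}.
\]
Note that $\cR_1\le2\sum w_i^2$, and that $\cR_p\le C(1+\cD_1)/n$ for identically distributed summands.

\begin{theorem}\label{t:main}
Let $\alpha\in(1,2)$, and let $\zeta_1,\dots,\zeta_n$ be independent with mean zero. Then
\[
W_p\wedge1\le C(\cD_p+\cR_p)\qquad\text{for all }1\le p\le\infty .
\]
For $p=1$, the minimum with $1$ can be omitted and one of $c_\pm$ may vanish.
\end{theorem}

\begin{remark}\label{r:Xu}
Up to the constant, Theorem \ref{t:main} implies \eqref{e:Xu} without its last term. To see this, let $H_i=\ol{\rho_i}-\ol\nu/n$ and $\Sigma=\sum_i\int(|y|\wedge1)|H_i|\,dy$. Then $\cD_1\le\Sigma$ and $\cR_1\le C/n+\Sigma$. Since $|H_i|\ge\ol\nu/(2n)$ on $(0,cn^{-1/\alpha})$, we have $\Sigma\ge cn^{1-2/\alpha}\ge c/n$. Hence $W_1\le C\Sigma$. With $k_i=K_i-\alpha\mathcal K_\alpha/n$,
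\[
(\rho_i-\nu/n)([y,N])=\frac{k_i(y)}y-\int_y^N\frac{k_i(t)}{t^2}\,dt,\qquad 0<y\le N .
\]
Multiplying by $y$, integrating, and treating $y<0$ alike, we get
\[
\Sigma\le\frac32\sum_i\int_{-N}^N|k_i|\,dt+\int_{|y|>N}|y|\,(\Lambda+\nu)(dy).
\]
\end{remark}

\begin{remark}
The remainder cannot be replaced by a quantity of smaller order. Let $\Psi=-|\lambda|^\alpha$. Take $m$ summands whose laws off the origin are $\nu^b/m$, and $N$ summands whose laws off the origin are $\nu|_{\{\eta<|y|\le1\}}/N$. Let $N\to\infty$ and then $\eta\to0$. Then $\cD_p\to0$ and $\limsup\cR_p\le C/m$. On the other hand $\E\cos S_n\to e^{-1+t}(1-t/m)^m$, where $t=\int(1-\cos y)\,\nu^b(dy)$. So $\liminf W_1\ge c/m$.
\end{remark}

The leading term of $G-F$ turns out to be
\begin{equation}\label{e:psi}
\psi(x)=-\int\sgn(y)H(y)\big(g(x-y)-g(x)\big)\,dy .
\end{equation}
By Taylor's formula, \eqref{e:g} and Lemma \ref{l:norm} below, any function $H$ satisfies
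\begin{equation}\label{e:psi2}
[\psi]_p\le C\cD_p,\qquad
\Big[\psi-g'\int_{-1}^1|y|H\,dy\Big]_p\le C\int_{-1}^1y^2|H|\,dy+C\|H1_{|y|>1}\|_p .
\end{equation}

\begin{theorem}\label{t:two}
In the setting of Theorem \ref{t:main}, let $\theta=\min\{2,1/(2-\alpha)\}>1$. There is $\e_0>0$ such that the following hold whenever $\cD_p+\cR_p\le\e_0$.
\begin{enumerate}
\item[(i)] $[G-F-\psi]_p\le C(\cD_p^\theta+\cR_p)$.
\item[(ii)] Suppose that $p=1$, or that $p\ge\alpha$, or that $\Lambda(|y|>s)\le Ls^{-\alpha}$ for all $s\ge1$. In the last case $\e_0$ and the constants may depend on $L$. Then
\[
W_p+\cD_p^\theta+\cR_p\asymp[\psi]_p+\cD_p^\theta+\cR_p .
\]
\item[(iii)] If, in addition to the hypothesis of (ii), $H\ge0$ everywhere or $H\le0$ everywhere, then
\[
W_p+\cR_p\asymp\cD_p+\cR_p .
\]
\end{enumerate}
\end{theorem}

Exact constants can be read off from the next corollary.

\begin{corollary}\label{c:exact}
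Consider a sequence of sums as in Theorem \ref{t:main} and positive numbers $\e_n\to0$ such that $\cD_p=O(\e_n)$, $\cR_p=o(\e_n)$ and $[\psi/\e_n-\psi_0]_p\to0$. If $p<\infty$, or if $\psi_0$ is a multiple of $g'$, then $W_p/\e_n\to[\psi_0]_p$.
\end{corollary}

Our next theorem applies these results to the stable central limit theorem.

\begin{theorem}\label{t:iid}
Let $\alpha\in(1,2)$ and $\alpha\le p\le\infty$. Let $X,X_1,X_2,\dots$ be i.i.d.\ with mean zero, $S_n=n^{-1/\alpha}\sum_{i\le n}X_i$ and $h=\ol{\cL(X)}-\ol\nu$. The following are equivalent:
\begin{enumerate}
\item[(a)] $W_p(\cL(X),\mu)<\infty$;
\item[(b)] $W_p(\cL(S_n),\mu)<\infty$ for some $n$;
\item[(c)] $W_p(\cL(S_n),\mu)\to0$;
\item[(d)] $[h1_{|y|>1}]_p<\infty$.
\end{enumerate}
Suppose that they hold, and put $p_*=\alpha/(\alpha-1)$. Then
\[
W_p(\cL(S_n),\mu)=\begin{cases}o(n^{1/p-1/\alpha}),&p<p_*,\\ o\big(n^{1-2/\alpha}(\log n)^{1/\alpha}\big),&p=p_*.\end{cases}
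\]
If $p>p_*$, then $\sigma=\int|y|h(y)\,dy$ converges absolutely, and
\[
\lim_{n\to\infty}n^{2/\alpha-1}W_s(\cL(S_n),\mu)=|\sigma|\,\|g'/g\|_{L^s(\mu)}\qquad\text{for all }1\le s\le p .
\]
\end{theorem}

The exponent $1/p-1/\alpha$ is best possible, as Example 2 shows. For $\alpha\le1$ we center by truncated means. Put $m_i=\E\tau(\zeta_i)$ and $a=\sum_im_i-b$.

\begin{theorem}\label{t:small}
Let $\alpha\in(0,1]$, and let $\zeta_1,\dots,\zeta_n$ be independent with $\sum_i|m_i|\le B$. Then $W_p\wedge1\le C_B\,\mathcal E_p$ for all $1\le p\le\infty$, where
\[
\mathcal E_p=|a|+\cD_p+\int_{-1}^1|y|^\alpha|H|\,dy+\max_i|m_i|+\sup_{0<s\le1}sq(s)+\int_1^\infty s^{-\alpha/p}q(s)\,ds .
\]
\end{theorem}

We close the section with the properties of $\|\cdot\|_p$ that are used throughout.

\begin{lemma}\label{l:norm}
Let $M,M'$ be finite signed measures and $1\le p\le p_1\le\infty$.
\begin{enumerate}
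\item[(a)] $\|M\|_p\le C\|M\|_{p_1}$. For $s\ge0$,
\[
|M|(|y|\ge s)\le C\la s\ra^{-\alpha(1-1/p)}\|M\|_p,\qquad \|\omega1_{|x|\ge s}\|_p\le C\la s\ra^{-\alpha/p}.
\]
\item[(b)] $\|M*M'\|_p\le C\|M\|_p\|M'\|_p$. If $M$ is carried by $\{|y|\ge|s|\}$, then $\|\delta_s*M\|_p\le C\|M\|_p$.
\item[(c)] $\|f\|_p\le C\|\la\cdot\ra^\kappa f\|_{L^p}$ and $\|\la\cdot\ra^\kappa(\omega*M)\|_{L^p}\le C\|M\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm $\|M\|_p$ is the $L^p$ norm of $k\mapsto|M|(I_k)/\omega(k)$ for the finite measure on $\mathbb Z$ with masses $\omega(k)$. So (a) follows from H\"older's inequality and a direct computation.

Since $\kappa<3$, we have $\la j+k\ra^\kappa\le8(\la j\ra^\kappa+\la k\ra^\kappa)$. Young's inequality then gives $\|M*M'\|_p\le C(\|M\|_p\|M'\|_1+\|M\|_1\|M'\|_p)$, and (a) yields the first claim in (b). The second holds because $\la y+s\ra\le2\la y\ra$ when $|y|\ge|s|$.

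The first claim in (c) is H\"older's inequality on each $I_k$. For the second, $\omega*|M|$ is comparable on each $I_k$ to its average, and (a) and (b) apply.
\end{proof}

\section{Three examples}\label{s:ex}
In Examples 1 and 3 we take $\Psi=-|\lambda|^\alpha$. Then $b=0$ and $c_\pm=d_\alpha$, where $d_\alpha^{-1}=\int(1-\cos y)|y|^{-1-\alpha}dy$. The $X_i$ are i.i.d.\ Pareto variables whose law is $\nu$ restricted to $\{|y|>x_0\}$, with $x_0=(2d_\alpha/\alpha)^{1/\alpha}$. Thus
\[
h=(\tfrac12-\ol\nu)1_{|y|<x_0},\qquad \sigma=\int|y|h\,dy=-\frac{\alpha x_0^2}{2(2-\alpha)} .
\]

\medskip\noindent{\bf Example 1: Weighted Pareto sums.}
Let $\alpha\in(1,2)$ and $\zeta_i=v_iX_i$, where $v_i>0$ and $\sum v_i^\alpha=1$. Suppose that $\e=\sum v_i^2$ is small. Then $H=\sum_ih(\cdot/v_i)$ is supported in $[-1,1]$, and
\[
\int|y|H\,dy=\sigma\e,\qquad \cD_p\asymp\e,\qquad \int y^2|H|\,dy\le C\e^{3/2}.
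\]
Also $w_i+\|\rho_i^b\|_p\le Cv_i^\alpha$, so $\cR_p\le C\sum v_i^{2\alpha}\le C\e^\alpha$. By \eqref{e:psi2} and Corollary \ref{c:exact}, as $\e\to0$,
\[
W_p\sim\frac{\alpha x_0^2}{2(2-\alpha)}\,\|g'/g\|_{L^p(\mu)}\sum_iv_i^2,\qquad 1\le p\le\infty .
\]
For equal weights, $\sum v_i^2=n^{1-2/\alpha}$. For general weights, the quantity $\Sigma$ of Remark \ref{r:Xu} is at least $c\sum|v_i^\alpha-1/n|$. So the right side of \eqref{e:Xu} need not tend to zero.

\medskip\noindent{\bf Example 2: Pareto tails with a polynomial correction.}
Let $\alpha\in(1,2)$, and let $S_n$ and $h$ be as in Theorem \ref{t:iid}. Suppose that $h(y)=O(|y|^{-\beta})$ at infinity, with $\beta>\alpha$. Here $H(y)=nh(n^{1/\alpha}y)$. Let $p\ge1$ satisfy $p(1+\alpha-\beta)<\alpha$; every $p\le\infty$ is allowed if $\beta\ge1+\alpha$. Then $\||y|^{-\beta}1_{|y|>1}\|_p<\infty$, and Theorem \ref{t:main} gives
\[
W_p=\begin{cases}O(n^{1-\beta/\alpha}),&\beta<2,\\ O(n^{1-2/\alpha}\log n),&\beta=2,\\ O(n^{1-2/\alpha}),&\beta>2.\end{cases}
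\]
For $p=1$ and $\beta<2$, this rate is obtained in \cite{CNX} under a monotonicity assumption. For $\alpha<p\le2$, all three rates improve on $n^{1/p-1/\alpha}$.

Now let $\beta<2$ and $|y|^\beta h(y)\to B_\pm$ as $y\to\pm\infty$, with $(B_+,B_-)\ne(0,0)$. Let $\psi_0$ be given by \eqref{e:psi} with $H(y)=B_{\sgn y}|y|^{-\beta}$. It is not zero, since its Fourier transform on $\lambda>0$ is a nonzero multiple of
\[
\big(B_+e^{-i\pi(\beta-1)/2}-B_-e^{i\pi(\beta-1)/2}\big)\lambda^{\beta-1}e^{\Psi(\lambda)} .
\]
Put $p_\beta=\alpha/(1+\alpha-\beta)$. For $p<p_\beta$, dominated convergence, \eqref{e:psi2} and Corollary \ref{c:exact} give $W_p\sim[\psi_0]_p\,n^{1-\beta/\alpha}$. For $p\ge p_\beta$, condition (d) of Theorem \ref{t:iid} fails, so $W_p=\infty$ for every $n$. Letting $\beta\downarrow1+\alpha-\alpha/p$ shows that the exponent $1/p-1/\alpha$ in that theorem cannot be improved.

\medskip\noindent{\bf Example 3: Pareto sums with $\alpha\le1$.}
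Let $\zeta_i=n^{-1/\alpha}X_i$. We claim that
\[
W_p\asymp n^{-1}\ \text{ if }1\le p<\frac\alpha{1-\alpha},\qquad
W_p=\infty\ \text{ if }\alpha<1\text{ and }p\ge\max\Big\{1,\frac\alpha{1-\alpha}\Big\}.
\]
The first statement is for large $n$, with constants depending on $p$. For $\alpha=1$ it covers every finite $p$.

We have $a=m_i=0$ and $q(s)\le Cs^{-\alpha}/n$. Moreover $|H|\le\ol\nu$, and $H$ vanishes for $|y|>x_0n^{-1/\alpha}$. So $\mathcal E_p=O(1/n)$ when $\alpha+\alpha/p>1$, which gives the upper bound. Next,
\[
\E\cos\lambda S_n=\Big(1-\frac{|\lambda|^\alpha-u_n(\lambda)}n\Big)^n,\qquad
u_n(\lambda)=\int_{|y|\le x_0n^{-1/\alpha}}(1-\cos\lambda y)\,\nu(dy).
\]
Here $u_n(1)\sim|\sigma|n^{1-2/\alpha}$, and $|\sigma|=2/\pi^2$ when $\alpha=1$. Hence $n(\E\cos S_n-e^{-1})$ has a nonzero limit, and $W_1\ge c/n$.

Finally let $\alpha<1$ and fix $n$. As $\lambda\to0$,
\begin{equation}\label{e:cf}
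\E\cos\lambda S_n-e^{-|\lambda|^\alpha}\sim-|\lambda|^{2\alpha}/(2n).
\end{equation}
Suppose that $S_n=Z+Y$ with $Z\sim\mu$ and $Y\in L^p$, where $p=\max\{1,\alpha/(1-\alpha)\}$. The left side of \eqref{e:cf} is at most $|\lambda|\,\E[|Y|\min(1,|\lambda|V)]$ in absolute value, where $V=|S_n|\vee|Z|$ has tails $O(s^{-\alpha})$. If $\alpha\le1/2$, this bound is $o(|\lambda|)$. If $\alpha>1/2$, split $Y$ into a bounded part and a part of small $L^p$ norm. The first contributes $O(|\lambda|^{1+\alpha})$. By H\"older's inequality, the second contributes a small multiple of $|\lambda|^{1+\alpha(1-1/p)}=|\lambda|^{2\alpha}$. In both cases we contradict \eqref{e:cf}.

\section{Proofs of Theorems \ref{t:main} and \ref{t:small}: interpolation}\label{s:up}
We prove the two theorems together. Let $\e=\cD_p+\cR_p$ if $\alpha>1$, and $\e=\mathcal E_p$ if $\alpha\le1$; in the second case constants may depend on $B$. We may assume that $\e$ is smaller than a fixed constant. The condition $c_+c_->0$ is needed only when we apply Proposition \ref{p:tr}(a).

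\subsection{The interpolation and its regularity estimates}
For $\alpha\le1$ put $w_i=|m_i|+\E(\zeta_i^2\wedge1)$. For all $\alpha$,
\begin{equation}\label{e:w}
\max\Big\{\Big|\int y\,d\rho_i^s\Big|,\ \int y^2d\rho_i^s,\ \rho_i^b(\R)\Big\}\le w_i,\qquad \sum_iw_i\le C,\qquad \|\Lambda^b\|_p\le C .
\end{equation}
The first bound is immediate; for $\alpha>1$ it uses $\E\zeta_i=0$. The second follows by integrating the tails, which gives $\sum w_i\le C+2\cD_1$. For the third, use $\Lambda^b(\R)\le\sum w_i$, the inequality
\begin{equation}\label{e:cell}
\Lambda(I_k)\le\int_{I_{k-1}}\ol\Lambda-\int_{I_{k+1}}\ol\Lambda\le C\omega(k)+\int_{I_{k-1}\cup I_{k+1}}|H|,\qquad k\ge2,
\end{equation}
and its analogue on the left.

Let $A_i=\rho_i-\delta_0$, and let $\mu_t$ have characteristic function $e^{t\Psi}$. For $0\le u\le1$ define
\[
P_u=\mu_{1-u}*(\delta_0+uA_1)*\dots*(\delta_0+uA_n),
\]
so that $P_0=\mu$ and $P_1=\cL(S_n)$. Let $P_u^{(i)}$ be the same product without the factor $\delta_0+uA_i$.

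Fix an even Schwartz probability density $U$ whose Fourier transform is supported in $[-1,1]$, and put $U_r=r^{-1}U(\cdot/r)$. With a constant $C_0\ge1$ chosen in Lemma \ref{l:nd}, let
\[
r=C_0\cD_1^{1/(2-\alpha)}\quad(\alpha>1),\qquad r=C_0\e\quad(\alpha\le1).
\]
Then $0<r\le C\e\le1$. Denote by $f_u,f_u^{(i)}$ the densities of $P_u*U_r$ and $P_u^{(i)}*U_r$, and by $\Phi_u,\Phi_u^{(i)}$ their distribution functions. The next three statements are proved in Section \ref{s:aux}.

\begin{proposition}\label{p:reg}
There is a measure $M_0\ge\delta_0$ with $\|M_0\|_p\le C$ such that $\Omega=\omega*M_0$ satisfies
\[
|\partial^kf_u|+|\partial^kf_u^{(i)}|\le C_k\Omega\qquad\text{for all }k\ge0,\ u\in[0,1],\ 1\le i\le n .
\]
\end{proposition}

We shall often use the fact that any function $\varphi=\omega*M$ with $M\ge0$ satisfies
\begin{equation}\label{e:peetre}
\varphi(x-y)\le\la y\ra^{3}\varphi(x).
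\end{equation}

\begin{proposition}\label{p:tr}
Let $F$ be any distribution function with a positive density $g$, and define $[\,\cdot\,]_p$ using this $g$. Let $G$ be any distribution function.
\begin{enumerate}
\item[(a)] If $L^{-1}\omega\le g\le L\omega$, then $W_p(G,F)\le C_L[G-F]_p$ for $1\le p\le\infty$.
\item[(b)] If also $|G-F|\le L\la\cdot\ra^{-\alpha}$, then $[G-F]_p\le C_LW_p(G,F)$ for $1\le p\le\infty$.
\item[(c)] For any $g$, we have $W_p(G,F)\le C_p[G-F]_p$ for $1<p<\infty$.
\end{enumerate}
\end{proposition}

The third statement controls the interaction of two large jumps. Put $\bar q_i(s)=\PP(|\zeta_i|>|s|\vee1)$ and $\bar q=\max_i\bar q_i$. For $\varphi\in\{\bar q,\bar q_1,\dots,\bar q_n\}$ and a finite measure $M\ge0$, define the measure
\[
\Xi[\varphi,M]=\iint_{|s|\le|y|}\varphi(s)\,(\delta_{y+s}+\delta_s)\,ds\,M(dy).
\]

\begin{lemma}\label{l:xi}
{\rm(a)} $\|\Xi[\varphi,M]\|_p\le C\|M\|_p\int\varphi\,ds$.

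{\rm(b)} If $\cD_p\le1$, then $\|\Xi[\bar q,\Lambda^b]\|_p\le C\int_0^\infty\la s\ra^{-\alpha/p}\bar q(s)\,ds$.
\end{lemma}

\subsection{Proofs of the theorems}
Define
\[
\sD f(x)=-af(x)-\int\sgn(y)H(y)\big(f(x-y)-1_{|y|\le1}f(x)\big)\,dy,\qquad E_{i,u}=A_i*A_i*\Phi_u^{(i)},
\]
and the positive measures
\[
\Gamma=|a|\delta_0+(|y|\wedge1)|H(y)|\,dy,\qquad
\Theta=\sum_i\big(w_i^2\delta_0+w_i\rho_i^b+\Xi[\bar q_i,\rho_i^b]\big).
\]
If $\alpha>1$, the means vanish, so
\[
a=-\int(y-\tau(y))\,(\Lambda-\nu)(dy)=-\int_{|y|>1}\sgn(y)H(y)\,dy .
\]
In this case $|a|\le\cD_1$ and $\sD g=\psi$. By the mean value theorem and \eqref{e:peetre}, for any $M\ge0$,
\begin{equation}\label{e:D}
|f|+|f'|\le\omega*M\quad\Longrightarrow\quad|\sD f|\le C\,\omega*M*\Gamma .
\end{equation}

\begin{lemma}\label{l:terms}
For every $k\ge0$,
\[
|\partial^k\sD f_u|\le C_k\,\Omega*\Gamma,\qquad \sum_i|\partial^kE_{i,u}|\le C_k\,\Omega*\Theta .
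\]
Moreover, $\|\Gamma\|_p\le C\cD_p$ and $\|\Theta\|_p\le C\cR_p$ if $\alpha>1$, while $\|\Gamma\|_p+\|\Theta\|_p\le C\e$ if $\alpha\le1$.
\end{lemma}

\begin{proof}
All the operators commute with differentiation, so we take $k=0$. The first bound follows from \eqref{e:D} and Proposition \ref{p:reg}.

Write $\Phi=\Phi_u^{(i)}$ and $A_i=A'+A''$, where $A'=\rho_i^s-\rho_i^s(\R)\delta_0$ and $A''=\rho_i^b-\rho_i^b(\R)\delta_0$. By Taylor's formula and \eqref{e:w},
\[
|A'*\varphi(x)|\le w_i\sup_{|t|\le1}(|\varphi'|+|\varphi''|)(x-t).
\]
Hence $A'*\Phi$ and its derivatives are $O(w_i\Omega)$. It follows that
\[
|A'*A'*\Phi|\le Cw_i^2\Omega,\qquad |A''*A'*\Phi|\le Cw_i\,\Omega*(\rho_i^b+w_i\delta_0).
\]
The last term is
\[
A''*A''*\Phi(x)=\iint\big[\Phi(x-y-z)-\Phi(x-y)-\Phi(x-z)+\Phi(x)\big]\rho_i^b(dy)\rho_i^b(dz).
\]
By symmetry, it suffices to bound twice the integral over $|z|\le|y|$. The bracket is at most $C\int(\Omega(x-y-s)+\Omega(x-s))\,ds$ in absolute value, where $s$ runs between $0$ and $z$. For fixed $s$ and $y$, the admissible $z$ have $\rho_i^b$-measure at most $\bar q_i(s)1_{|s|\le|y|}$. So this term is bounded by $C\,\Omega*\Xi[\bar q_i,\rho_i^b]$.

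The bounds on $\|\Gamma\|_p$ are clear. By \eqref{e:w},
\begin{equation}\label{e:Theta}
\|\Theta\|_p\le C\max_iw_i+\|\Xi[\bar q,\Lambda^b]\|_p .
\end{equation}
Let $\alpha>1$. Both $\max w_i$ and $\int\bar q$ are at most $C\int_0^\infty(s\wedge1)q(s)\,ds$. So \eqref{e:Theta} and Lemma \ref{l:xi}(a) bound $\|\Theta\|_p$ by the first expression in $\cR_p$. Since $\int\bar q_i\le2w_i$, applying that lemma to each $i$ separately gives the second expression.

For $\alpha\le1$, we have $w_i\le|m_i|+2\sup_{s\le1}sq(s)$, and we use \eqref{e:Theta} with Lemma \ref{l:xi}(b).
\end{proof}

\begin{lemma}\label{l:id}
For $0\le v\le1$,
\begin{equation}\label{e:id}
\Phi_v-\Phi_0=\int_0^v\Big(\sD f_u-u\sum_iE_{i,u}\Big)du .
\end{equation}
\end{lemma}

\begin{proof}
We use the convention $\hat M(\lambda)=\int e^{i\lambda y}M(dy)$. Since $\hat P_u^{(i)}=\hat P_u-u\hat A_i\hat P_u^{(i)}$,
\[
\partial_u\hat P_u=\sum_i\hat A_i\hat P_u^{(i)}-\Psi\hat P_u=\Big(\sum_i\hat A_i-\Psi\Big)\hat P_u-u\sum_i\hat A_i^2\hat P_u^{(i)} .
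\]
Integration by parts gives
\begin{align*}
\sum_i\hat A_i-\Psi&=i\lambda a+\int(e^{i\lambda y}-1-i\lambda\tau(y))\,(\Lambda-\nu)(dy)\\
&=i\lambda\Big(a+\int\sgn(y)H(y)(e^{i\lambda y}-1_{|y|\le1})\,dy\Big).
\end{align*}
This is the Fourier multiplier of $f\mapsto(\sD f)'$. So the derivatives of the two sides of \eqref{e:id}, which are integrable by Lemma \ref{l:terms}, have the same Fourier transform. Both sides vanish at $-\infty$, and they are therefore equal.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{t:main} and \ref{t:small}}]
We first estimate the smoothing error. Let $\chi=\la\cdot\ra^{-K}$ with $K\ge5$, and $\chi_r=r^{-1}\chi(\cdot/r)$. Since $\int_{|z|}^\infty U\le C_K\chi(z)\le C_K(U*\chi)(z)$,
\begin{equation}\label{e:sm}
|G(x)-\Phi_1(x)|\le\int\Big(\int_{|x-y|/r}^\infty U\Big)P_1(dy)\le C_Kr\,(f_1*\chi_r)(x)\le C_Kr\,\Omega(x).
\end{equation}
The last step uses \eqref{e:peetre}. The same bounds hold for $F-\Phi_0$, with $f_0$ in place of $f_1$. Together with Lemmas \ref{l:terms} and \ref{l:id}, they give
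\begin{equation}\label{e:point}
|G-F|\le C\,\Omega*(r\delta_0+\Gamma+\Theta).
\end{equation}
By Lemma \ref{l:norm},
\begin{equation}\label{e:Lp}
\|\la\cdot\ra^\kappa(G-F)\|_{L^p}\le C(r+\|\Gamma\|_p+\|\Theta\|_p)\le C\e .
\end{equation}
Proposition \ref{p:tr}(a) now yields $W_p\le C\e$.

For $p=1$ we have $W_1=\|G-F\|_{L^1}$, so that proposition is not needed. If $\alpha>1$, splitting each summand at $|\zeta_i|=1$ gives $\E|S_n|\le C(1+\sum w_i)\le C(1+\cD_1)$, whatever the size of $\e$. This removes the minimum with $1$.
\end{proof}

\section{Proofs of Theorem \ref{t:two}, Corollary \ref{c:exact} and Theorem \ref{t:iid}}\label{s:low}

\begin{proof}[{\bf Proof of Theorem \ref{t:two}}]
(i) By \eqref{e:id},
\[
G-F-\psi=(G-\Phi_1)-(F-\Phi_0)+\int_0^1\sD(f_u-g)\,du-\int_0^1u\sum_iE_{i,u}\,du .
\]
For $k=0,1$, \eqref{e:g} gives $|\partial^k(f_0-g)|\le Cr\omega$. Differentiating \eqref{e:id} and using Lemma \ref{l:terms}, we get
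\[
|f_u-g|+|(f_u-g)'|\le C\,\Omega*(r\delta_0+\Gamma+\Theta).
\]
So $[\sD(f_u-g)]_p\le C\cD_p(r+\cD_p+\cR_p)$, by \eqref{e:D} and Lemma \ref{l:norm}. The other terms contribute at most $C(r+\cR_p)$. Since $r\le C\cD_p^{1/(2-\alpha)}$, (i) follows.

(ii) By (i), it suffices to prove $W_p\asymp[G-F]_p$. For $p=1$ the two are equal. Otherwise, by Proposition \ref{p:tr}, we need only show that $\PP(|S_n|>s)\le Cs^{-\alpha}$ for $s\ge1$. If $p\ge\alpha$, this follows from $W_\alpha\le W_p\le C$ and Markov's inequality. Under the tail hypothesis on $\Lambda$,
\[
\PP(|S_n|>s)\le\Lambda(|y|>s)+s^{-2}\int_{|y|\le s}y^2d\Lambda+s^{-2}\Big(\int_{|y|>s}|y|\,d\Lambda\Big)^2\le C_Ls^{-\alpha}.
\]

(iii) We show that $\cD_p\le C[\psi]_p$. Since $\psi$ is linear in $H$, we may assume $H\ge0$. By Fubini's theorem,
\[
-\int_0^\infty\psi\,dx=\int H(y)\,|F(0)-F(-y)|\,dy\ge c\cD_1 .
\]
Hence $\cD_1\le C[\psi]_1\le C[\psi]_p$. For $x\ge0$, \eqref{e:g} gives
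\[
-\psi(x)=\int_1^\infty H(y)g(x-y)\,dy+O(\cD_1\omega(x)).
\]
Thus $\int_{I_k}H\le C\int_{I_k}|\psi|+C\cD_1\omega(k)$ for $k\ge1$, and the same holds for $k\le-2$. Therefore $\cD_p\le C(\|\psi\|_p+\cD_1)\le C[\psi]_p$.

By (ii), $\cD_p\le C(W_p+\cD_p^\theta+\cR_p)$. For small $\e_0$, the term $\cD_p^\theta$ is absorbed by the left side. The reverse inequality is Theorem \ref{t:main}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{c:exact}}]
By Theorem \ref{t:two}(i), $[G-F-\e_n\psi_0]_p=o(\e_n)$. Let $\psi_1$ be a smooth function with $|\psi_1|+|\psi_1'|=O(g)$. For large $n$, $F_n=F+\e_n\psi_1$ is a distribution function with density $(1+O(\e_n))g$. Proposition \ref{p:tr}(a), with $F_n$ as the reference law, gives
\[
W_p(G,F_n)\le C\e_n[\psi_0-\psi_1]_p+o(\e_n),
\]
where $C$ does not depend on $\psi_1$.

Let $T_n=F_n^{-1}\circ F$. The same proposition with $p=\infty$ gives $\sup|T_n(x)-x|=O(\e_n)$. Now $F_n(T_n(x))-F_n(x)=-\e_n\psi_1(x)$ and $|g'|\le Cg$. By the mean value theorem,
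\[
T_n(x)-x=-\e_n\psi_1(x)/g(x)+O(\e_n^2)
\]
uniformly in $x$. So $W_p(F_n,F)/\e_n\to[\psi_1]_p$. If $\psi_0$ is a multiple of $g'$, take $\psi_1=\psi_0$. If $p<\infty$, approximate $\psi_0$ by functions $\psi_1\in C_c^\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:iid}}]
Constants here may depend on $p$ and on the law of $X$. Let $t=n^{1/\alpha}$, so that $H(y)=t^\alpha h(ty)$.

Assume (d). Then (a) follows from \eqref{e:g} and Proposition \ref{p:tr}(a). By scaling and Lemma \ref{l:norm}(c),
\begin{equation}\label{e:scale}
\|H1_{|y|>1}\|_p\le Ct^{\alpha/p-1}[h1_{|y|>t}]_p,\qquad \int_{-1}^1|y||H|\,dy=t^{\alpha-2}\int_{-t}^t|y||h|\,dy .
\end{equation}
Let $p'$ be the conjugate exponent. For $1\le R\le t$, H\"older's inequality gives
\[
\int_{R<|y|<t}|y||h|\,dy\le C[h1_{|y|>R}]_p\Big(\int_R^ty^{p'-1-\alpha}dy\Big)^{1/p'}.
\]
If $p<\infty$, then $[h1_{|y|>R}]_p\to0$ as $R\to\infty$. Hence $\cD_p=o(t^{\alpha/p-1})$ for $p<p_*$, that is, for $p'>\alpha$. Likewise $\cD_p=o(t^{\alpha-2}(\log t)^{1/\alpha})$ for $p=p_*$. Since $\cR_p=O(1/n)=o(t^{\alpha-2})$, Theorem \ref{t:main} gives the first two rates.

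If $p>p_*$, then $\int|y||h|\,dy<\infty$, and the first quantity in \eqref{e:scale} is $o(t^{\alpha-2})$. Also
\[
\int_{-1}^1y^2|H|\,dy=t^{\alpha-3}\int_{-t}^ty^2|h|\,dy=o(t^{\alpha-2}).
\]
By \eqref{e:psi2}, $[t^{2-\alpha}\psi-\sigma g']_p\to0$. Corollary \ref{c:exact} therefore applies for every $s\le p$. In all cases (c) holds.

Both (a) and (c) imply (b), so it remains to deduce (d) from (b). Fix $n$ as in (b), and write $\rho=\rho_1$ and $A=A_1$. Since $p\ge\alpha$, Markov's inequality gives $\PP(|S_n|>s)=O(s^{-\alpha})$. By Proposition \ref{p:tr}(b) and Lemma \ref{l:norm}(c), $\|G-F\|_p<\infty$. The argument of \eqref{e:cell} then shows that $\|\rho^{*n}\|_p<\infty$. Choose $j$ with $\rho^{*(n-1)}(I_j)>0$. Then
\[
\rho(I_k)\,\rho^{*(n-1)}(I_j)\le\rho^{*n}(I_{k+j}\cup I_{k+j+1}),
\]
so $\|\rho\|_p<\infty$.

Let $\mathbf 1=1_{[0,\infty)}$. By the binomial formula,
\[
G=\mathbf 1+nA*\mathbf 1+Q*A*A*\mathbf 1,
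\]
where $Q$ is a convolution polynomial in $A$, so that $\|Q\|_p<\infty$. Restricting to $|z|\le|y|$ as in the proof of Lemma \ref{l:terms}, and separating $|z|\le1$ from $|z|>1$, we find
\[
|A*A*\mathbf 1|\le2(\rho+\delta_0)*1_{[-1,1]}+2\,\Xi[\bar q_1,\rho^b].
\]
The right side has finite norm, by Lemma \ref{l:xi}(a) and $\E|X|<\infty$. Thus the tail function of $S_n$ differs from $n\ol\rho$ by a function of finite norm. With \eqref{e:g}, this gives $\|H1_{|y|>1}\|_p<\infty$.

Finally, $\ol\rho$ is monotone on each half-line, so $|H(y)|\le C\omega(y)+\int_{y-1}^{y+1}|H|$ for $|y|\ge2$. Hence $[H1_{|y|>1}]_p<\infty$, and (d) follows by rescaling.
\end{proof}

\section{Proofs of Propositions \ref{p:reg} and \ref{p:tr} and Lemma \ref{l:xi}}\label{s:aux}

\subsection{Proof of Proposition \ref{p:reg}}
We first show that a small discrepancy forces the summands to smooth at all scales above $r$. Put $\eta_i(\lambda)=1-|\hat\rho_i^s(\lambda)|\in[0,1]$.

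\begin{lemma}\label{l:nd}
If $C_0$ is large enough, then $\sum_i\eta_i(\lambda)\ge c|\lambda|^\alpha$ for $1\le|\lambda|\le1/r$.
\end{lemma}

\begin{proof}
Let $\ell=1/|\lambda|\in[r,1]$, and put
\[
\pi_i=\PP(|\zeta_i|\le\ell),\qquad z_i=\E[e^{i\lambda\zeta_i};|\zeta_i|\le\ell],\qquad V_i=\min_{x\in\R}\E[(\zeta_i-x)^2;|\zeta_i|\le\ell].
\]
Let $\zeta_i'$ be an independent copy of $\zeta_i$. Since $1-\cos x\ge x^2/3$ for $|x|\le2$, when $\pi_i>0$ we have
\[
\eta_i\ge\pi_i-|z_i|\ge\frac{\pi_i^2-|z_i|^2}{2\pi_i}
=\frac{\E[1-\cos\lambda(\zeta_i-\zeta_i');|\zeta_i|,|\zeta_i'|\le\ell]}{2\pi_i}\ge\frac{\lambda^2V_i}3 .
\]
If $\pi_i=0$, then $V_i=0$. So it suffices to prove $\sum V_i\ge c\ell^{2-\alpha}$.

Let $0<s\le1$ and $d(s)=\int_{-s}^s|y||H|\,dy$. Averaging $\Lambda(t<|y|\le2t)$ over $t\in[s/4,s/2]$ gives
\[
\Lambda(s/4<|y|\le s)\ge cs^{-\alpha}-Cs^{-2}d(s).
\]
So there are $c_1,c_2>0$ such that
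\begin{equation}\label{e:shell}
d(s)\le c_2s^{2-\alpha}\quad\Longrightarrow\quad\sum_i\PP(s/4<|\zeta_i|\le s)\ge c_1s^{-\alpha}.
\end{equation}

\emph{Case $\alpha>1$.} Put $T_i=\E[|\zeta_i|;|\zeta_i|>\ell]$. Since $\cD_1\le\ell^{2-\alpha}$,
\[
\sum_iT_i\le2\int_{\ell/2}^\infty\Lambda(|y|>t)\,dt\le C\ell^{1-\alpha}+4\cD_1/\ell\le C_1\ell^{1-\alpha}.
\]
Let $s=\ell/L$, where $L\ge1$ satisfies $16C_1L^{1-\alpha}\le c_1/2$. Then at most $c_1s^{-\alpha}/2$ indices have $T_i>s/16$. For every other index, $\pi_i\ge1/2$. As $\E\zeta_i=0$, the minimizer in $V_i$ then has absolute value at most $T_i/\pi_i\le s/8$. Hence, for these indices,
\[
V_i\ge(s/8)^2\,\PP(s/4<|\zeta_i|\le s).
\]
Now choose $C_0$ so large that $d(s)\le\cD_1\le(L/C_0)^{2-\alpha}s^{2-\alpha}\le c_2s^{2-\alpha}$. By \eqref{e:shell}, $\sum V_i\ge(s/8)^2c_1s^{-\alpha}/2$.

\emph{Case $\alpha\le1$.} Take $s=\ell\ge C_0\e$. For large $C_0$, we have $d(s)\le s^{1-\alpha}\e\le c_2s^{2-\alpha}$ and $q(s/8)\le8\e/s\le1/2$. Every $x\in\R$ is at distance at least $s/16$ from one of the sets $\{|y|\le s/8\}$ and $\{s/4<|y|\le s\}$. So, for every $i$,
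\[
V_i\ge\tfrac12(s/16)^2\,\PP(s/4<|\zeta_i|\le s).
\]
We conclude by \eqref{e:shell}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{p:reg}}]
Write $\mu_t=\mu_t'*\mu_t''$, where $\mu_t''$ is compound Poisson with intensity $t\nu^b$. Then $\mu_t''\le\exp(\nu^b)$, where $\exp$ is the convolution exponential. The characteristic function of $\mu_t'$ is $e^{t\Psi_s}$, where
\[
\operatorname{Re}\Psi_s\le C-c|\lambda|^\alpha,\qquad |\Psi_s'|+|\Psi_s''|+|\Psi_s'''|\le C\la\lambda\ra .
\]
Write also $\delta_0+uA_i=\beta_i+u\rho_i^b$ with $\beta_i=(1-u)\delta_0+u\rho_i^s$. Then $|\hat\beta_i|\le1-u\eta_i\le e^{-u\eta_i}$. By \eqref{e:w}, the first three derivatives of $\hat\beta_i$ are bounded by $w_i\la\lambda\ra$.

For $J\subset\{1,\dots,n\}$, let $Q_J$ be the function with Fourier transform
\[
\hat Q_J(\lambda)=\hat U(r\lambda)\,e^{(1-u)\Psi_s(\lambda)}\prod_{i\notin J}\hat\beta_i(\lambda).
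\]
It vanishes for $|\lambda|>1/r$. In a derivative of order at most three, at most three of the factors $\hat\beta_i$ are differentiated. The product of the others is at most $\exp(|J|+3-u\sum_i\eta_i)$ in modulus. Using $\sum w_i\le C$ and Lemma \ref{l:nd}, we obtain
\[
|\partial_\lambda^j\hat Q_J(\lambda)|\le Ce^{|J|}\la\lambda\ra^3e^{-c|\lambda|^\alpha},\qquad 0\le j\le3 .
\]
Fourier inversion gives $|\partial^kQ_J(x)|\le C_ke^{|J|}\la x\ra^{-3}\le C_ke^{|J|}\omega(x)$.

Let $\rho_J^b$ be the convolution of the $\rho_j^b$, $j\in J$. Expanding the product that defines $P_u$,
\[
f_u=\sum_Ju^{|J|}Q_J*\rho_J^b*\mu_{1-u}'',\qquad
f_u^{(i)}=\sum_{J\not\ni i}u^{|J|}Q_{J\cup\{i\}}*\rho_J^b*\mu_{1-u}'' .
\]
Since $\sum_{|J|=m}\rho_J^b\le(\Lambda^b)^{*m}/m!$, the asserted bound holds with $M_0=\exp(e\Lambda^b+\nu^b)$. By \eqref{e:w} and Lemma \ref{l:norm}(b), $\|M_0\|_p\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{p:tr}}
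Let $\mu$ be the law with density $g$, and put
\[
T=G^{-1}\circ F,\qquad d(x)=|T(x)-x|,\qquad \Delta=|G-F|/g .
\]
Then $W_p(G,F)=\|d\|_{L^p(\mu)}$ and $[G-F]_p=\|\Delta\|_{L^p(\mu)}$. Since these are norms for a probability measure, the case $p=\infty$ follows from the finite case by letting $p\to\infty$.

Let $J_y$ be the set of $x$ such that $x\le y<T(x)$ or $T(x)\le y<x$. As $T(x)>y$ if and only if $F(x)>G(y)$, the set $J_y$ is an interval with endpoint $y$, and $\mu(J_y)=|G-F|(y)$. By Fubini's theorem,
\begin{equation}\label{e:Wp}
W_p(G,F)^p=p\int dy\int_{J_y}|y-x|^{p-1}\mu(dx).
\end{equation}

(a) Call a pair $(x,y)$ admissible if $\la x\ra\le2\la y\ra$. Fix $x$ and let $y$ run from $x$ to $T(x)$. If $d(x)\le4\la x\ra$, all $y$ with $|y-x|\le d(x)/8$ are admissible. Otherwise, all $y$ with $|y-x|\ge d(x)/2$ are admissible. So restricting \eqref{e:Wp} to admissible pairs loses at most a factor $8^p$.

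For an admissible pair with $x\in J_y$, we have $g\ge c_Lg(y)$ between $x$ and $y$. Hence $|y-x|\le C_L\mu(J_y)/g(y)=C_L\Delta(y)$, and
\[
W_p(G,F)^p\le8^pp\int(C_L\Delta)^{p-1}\Delta\,d\mu .
\]
This proves (a), because $p^{1/p}\le2$.

(b) Now $\Delta(y)\le L^2\la y\ra$. So for small $c_L$, the interval of radius $c_L\Delta(y)$ about $y$ has $\mu$-measure at most $\frac12\Delta(y)g(y)=\frac12\mu(J_y)$. By \eqref{e:Wp},
\[
W_p(G,F)^p\ge\frac p2\int(c_L\Delta)^{p-1}\Delta\,d\mu .
\]

(c) Let $\mathcal M$ be the maximal operator over intervals for the measure $\mu$. The change of variable $u=F(x)$ turns it into the Hardy--Littlewood operator, so it is bounded on $L^{p'}(\mu)$. With $d_R=d\wedge R$,
\[
\int d_R^p\,d\mu\le\int dy\int_{J_y}d_R^{p-1}d\mu\le\int\Delta\,\mathcal M(d_R^{p-1})\,d\mu\le C_p\|\Delta\|_{L^p(\mu)}\|d_R\|_{L^p(\mu)}^{p-1}.
\]
Divide and let $R\to\infty$. \qed

\subsection{Proof of Lemma \ref{l:xi}}
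(a) The part of $\Xi[\varphi,M]$ coming from $\delta_{y+s}$ is $\int\varphi(s)\,\delta_s*(M1_{|y|\ge|s|})\,ds$. Minkowski's inequality and Lemma \ref{l:norm}(b) bound its norm as required.

The other part has density $\varphi(x)M(|y|\ge|x|)$. On $[-1,1]$ this is at most $C\|M\|_p\int\varphi$. For $j\ge0$, the indicator of $\{2^j\le|x|<2^{j+1}\}$ has norm at most $C2^{j(1+\alpha(1-1/p))}$. By Lemma \ref{l:norm}(a), this set contributes at most $C2^j\varphi(2^j)\|M\|_p$. It remains to note that $\sum_j2^j\varphi(2^j)\le C\int\varphi$.

(b) The density of $\Xi[\bar q,\Lambda^b]$ is
\[
\xi(x)=\int_{|x-y|\le|y|}\bar q(x-y)\,\Lambda^b(dy)+\bar q(x)\Lambda^b(|y|\ge|x|).
\]
For $|x|\le4$ it is at most $Cq(1)$. By symmetry we consider only $x>4$. Then $|x-y|\le|y|$ means $y\ge x/2$.

Write $\bar q(s)=\pi((|s|,\infty))$, where $\pi$ is a measure on $(1,\infty)$ of mass $q(1)$. The first term of $\xi(x)$ equals
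\[
\int\Lambda\big([x/2,\infty)\cap(x-z,x+z)\big)\,\pi(dz).
\]
For $z\le x/2$, the integrand is at most $Cz\omega(x)+|H(x-z)|+|H(x+z)|$. For $z>x/2$ and almost every $x$, it is at most $Cx\omega(x)+|H(x/2)|$. We also have $\int(z\wedge x)\,\pi(dz)=\int_0^x\bar q$ and $x\bar q(x)\le\int_0^x\bar q$. Hence, almost everywhere,
\begin{align*}
\xi(x)\le{}&C\omega(x)\int_0^x\bar q(s)\,ds+q(1)\big(|H(x/2)|+|H(x)|+|H(-x)|\big)\\
&+\int_{z\le x/2}\big(|H(x-z)|+|H(x+z)|\big)\,\pi(dz).
\end{align*}
By Minkowski's inequality and Lemma \ref{l:norm}(a), the first term has norm at most $C\int_0^\infty\la s\ra^{-\alpha/p}\bar q\,ds$. Reflection and dilation by $2$ are bounded for $\|\cdot\|_p$, and the shifts are covered by Lemma \ref{l:norm}(b). So the other terms have norm at most $Cq(1)\cD_p$. Finally, $q(1)\le C\int_0^1\la s\ra^{-\alpha/p}\bar q\,ds$. \qed

\section{Appendix: totally skewed limits}
Let $\alpha\in(1,2)$ and $c_-=0<c_+$. Theorem \ref{t:main} then fails for $p=\infty$, because $S_n$ may be bounded below while $\mu$ has full support. For finite $p$ it remains true for summands bounded below, such as centered and normalized positive variables. We do not treat general left tails when $p>1$.

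\begin{theorem}
Let $\mu$ be as above and $1<p<\infty$. If the $\zeta_i$ are independent with $\E\zeta_i=0$ and $\zeta_i\ge-1$, then $W_p\wedge1\le C_p(\cD_p+\cR_p)$.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{s:up}, and allow constants to depend on $p$. For $t\ge0$ we have $\int e^{-tx}\mu(dx)=e^{c_*t^\alpha}$ with some $c_*>0$. Let
\[
\cI(z)=\sup_{t\ge0}(tz-c_*t^\alpha)=cz^{\alpha/(\alpha-1)},\qquad z\ge0 .
\]
By \cite[Section 2.5]{Zo}, $g\asymp\omega$ on $[0,\infty)$, and $g(-z)\sim Cz^{(2-\alpha)/(2\alpha-2)}e^{-\cI(z)}$ as $z\to\infty$. In particular $g(-z)\ge ce^{-\cI(z)}$ for $z\ge0$. Define $z_0$ by $e^{-\cI(z_0)}=\e^{4p}$.

Let $P$ be any of the laws $P_u$, $P_u^{(i)}$, and let $\Phi$ be the distribution function of $P*U_r$. Each $\E e^{-t\zeta_i}$ is at least $1$, and $H=0$ on $(-\infty,-1)$. Therefore
\[
\log\int e^{-tx}P(dx)\le c_*t^\alpha+\Big|\int(e^{-ty}-1+ty)\,(\Lambda-\nu)(dy)\Big|\le c_*t^\alpha+e^{3t}\cD_1 .
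\]
For $0\le z\le z_0$, take $t=\cI'(z)\le C(\log(1/\e))^{1/\alpha}$. Then $e^{3t}\cD_1\le C$, and Chernoff's bound gives $P((-\infty,-z])\le Ce^{-\cI(z)}$.

Let $\delta=1/(4p)$. Since $\int_{|s|>1}U_r\le C\e^{4p}$, we get $\Phi(2-z)\le Ce^{-(1-\delta)\cI(z)}$. By Proposition \ref{p:reg}, each derivative of $\Phi$ is bounded by a constant. On a half-line, the Landau--Kolmogorov inequality states that
\[
\sup|\Phi^{(k)}|\le C_m(\sup|\Phi|)^{1-k/m}(\sup|\Phi^{(m)}|)^{k/m},\qquad k<m .
\]
Taking $m\ge4/\delta$, we obtain
\begin{equation}\label{e:left}
\sup_{x\le2-z}|\Phi^{(k)}(x)|\le Ce^{-(1-2\delta)\cI(z)},\qquad 1\le k\le4,\quad 0\le z\le z_0 .
\end{equation}

As $\zeta_i\ge-1$, the estimates of $\sD f_u(-z)$ and $E_{i,u}(-z)$ in Lemma \ref{l:terms} use only the derivatives in \eqref{e:left}, at points of $(-\infty,2-z]$. So these terms are bounded in total by $C(\Gamma+\Theta)(\R)\le C\e$ times the right side of \eqref{e:left}. The smoothing errors satisfy the same bound, by the middle expression in \eqref{e:sm} with $K\ge4p+1$. Hence
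\[
|G-F|(-z)\le C\e\,e^{-(1-2\delta)\cI(z)},\qquad 0\le z\le z_0 .
\]
Using \eqref{e:Lp} on the positive half-line, we conclude that
\[
\int_{-z_0}^\infty|G-F|^pg^{1-p}\,dx\le C\e^p+C\e^p\int_0^\infty e^{-\cI(z)/2}dz\le C\e^p .
\]

Let $\tilde G=F$ on $(-\infty,-z_0)$ and $\tilde G=G\vee F(-z_0)$ on $[-z_0,\infty)$. This is a distribution function, and $|\tilde G-F|\le|G-F|1_{[-z_0,\infty)}$. By Proposition \ref{p:tr}(c), $W_p(\tilde G,F)\le C\e$.

The quantiles of $G$ and $\tilde G$ agree above the level $u_0=G(-z_0)\vee F(-z_0)\le C\e^{4p}$. Below that level, $G^{-1}$ and $F^{-1}$ are bounded above by a constant, since $\E|S_n|\le C$. Their negative parts have bounded $L^{2p}$ norms, by the Laplace bound with $t=1$. The Cauchy--Schwarz inequality therefore gives
\[
W_p\le W_p(\tilde G,F)+Cu_0^{1/(2p)}\le C\e . \qedhere
\]
\end{proof}

\end{document}
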